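\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{On the detection of injectivity for modules over algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
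Let $G$ be an affine algebraic group scheme over an algebraically closed field $k$ of characteristic $p>0$. Work of Friedlander and of Hardesty, Nakano and Sobaje shows that Frobenius kernels do not detect the injectivity of rational $G$-modules. We consider whether any finer test can. Whenever $G$ contains the additive group, we construct a module of infinite injective dimension whose tensor square is injective. Hence no support theory with the tensor product property detects injectivity. For smooth connected $G$, we prove that a family of subgroups detects finite injective dimension if and only if one of its members contains a maximal connected unipotent subgroup. For reductive $G$, a mock injective module with a good filtration is shown to be injective in semisimple rank one, and also when its socle is finite-dimensional. Without the condition on the socle, this fails for every nonempty root system other than $A_1$ and possibly $A_2$.
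\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be an affine group scheme of finite type over an algebraically closed field $k$ of characteristic $p>0$, with Frobenius kernels $G_r$. When $G$ is finite, the injectivity of an arbitrary $G$-module can be tested locally in two ways. The first is by restriction to small subgroups, the model being Chouinard's theorem on elementary abelian subgroups \cite{Ch}. The second is by a support theory: the support of a module is empty exactly when the module is injective, and the support of a tensor product is the intersection of the supports. This is due to Benson, Carlson and Rickard for finite groups \cite{BCR}. For finite group schemes it is due to Friedlander and Pevtsova and to Benson, Iyengar, Krause and Pevtsova \cite{FP, BIKP}, and it underlies the classification of localizing tensor ideals.

Friedlander set out to extend this picture to groups of positive dimension \cite{F1, F2}. His supports vanish precisely on the \emph{mock injective} modules, those that are injective over every $G_r$, and he found that such modules need not be injective. Hardesty, Nakano and Sobaje \cite{HNS} determined the groups for which this happens. Their examples are induced from the finite groups $G(\mathbb{F}_q)$ and are visible on restriction to those groups, which suggests that a larger supply of test subgroups might repair the theory. They asked whether all finite subgroup schemes together suffice for reductive $G$. They also proved that a mock injective module with a simple socle and a good filtration is injective.

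Later work has studied mock injective modules in their own right \cite{F4}, transported them to contramodules \cite{Jo}, and formed a stable category by dividing them out \cite{F3}. They do not occur for quantum groups in characteristic zero \cite{BKN}. The underlying question is whether injectivity over $G$ can be detected by \emph{some} support theory, or by \emph{some} family of smaller subgroups. We answer both parts of this question.

\subsection{}
To each nontrivial connected unipotent subgroup $U$ of $G$ we attach an explicit module $M_U$ with the following properties (Theorem~\ref{thm:main}). Its restriction to a closed subgroup scheme $H$ has infinite injective dimension if and only if $H$ contains a conjugate of $U$. Its tensor product with every mock injective module, including $M_U$ itself, is injective.

The second property rules out every support theory that has the tensor product property, however its points are defined. The first determines exactly when finite injective dimension over a family of subgroups implies finite injective dimension over a given connected algebraic subgroup (Corollary~\ref{cor:families}). Nothing like Chouinard's theorem survives, and only the analogue of restriction to a Sylow subgroup remains. For instance, a semisimple group has a module of infinite injective dimension that is injective over every proper subgroup scheme with affine quotient. The question of \cite[\S2.4]{HNS} concerns the special case of finite subgroups.

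The main tool is the homology $\Tor^{\Dist(U)}_*(k,-)$. We prove a localization theorem, stating that this homology vanishes on the cohomology complex of an equivariant sheaf over a homogeneous space on which $U$ has no fixed point. The module $M_U$ is assembled from the cycles in the bar complex of $k[G]$.

The construction is modelled on the Brown--Comenetz dual of the sphere spectrum, whose smash square is zero (see \cite{HP}), and on its algebraic counterparts in the work of Neeman \cite{Ne} and of Dwyer and Palmieri \cite{DP}. Vanishing phenomena related to Lemma~\ref{lem:mock} were used by Donkin to exclude projective modules \cite{Do}, and by Hall, Neeman and Rydh to exclude compact objects \cite{HNR}. See also \cite[\S5]{F4}.

Section 2 contains the localization theorem, the construction of $M_U$, and the consequences just described. Section 3 takes up good filtrations for reductive groups. We extend the theorem of \cite[\S3.8]{HNS} to socles involving finitely many isomorphism classes of simple modules, and to arbitrary socles in semisimple rank one. We then show that the hypothesis on the socle cannot be removed once the root system contains two strongly orthogonal roots. This leaves one root system, $A_2$, for which we have not been able to decide the matter.

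\section{Conditions on a Family of Subgroups for Detecting Injectivity}

\subsection{}\label{S:conv}
A \emph{subgroup} is a closed subgroup scheme, an \emph{algebraic group} is a smooth affine group scheme of finite type, and all modules are rational. We write $\id_H N$ for the injective dimension of $N$ over $H$.

The following facts are in \cite[I.3--I.5]{J}. Cohomology commutes with direct limits. The tensor product of an injective module with any module is injective. One has $\id_H N\le d$ if and only if $H^{d+1}(H,N\otimes X)=0$ for all finite-dimensional $H$-modules $X$.

For $H'\le H$, put $c(H/H')=0$ if $H/H'$ is affine, and $c(H/H')=\dim H/H'$ otherwise. The quotient is affine whenever $H'$ is finite. Since $R^b\ind_{H'}^H$ is computed by sheaf cohomology on $H/H'$, it vanishes for $b>c(H/H')$. The spectral sequence
\[
H^a(H,N\otimes R^b\ind_{H'}^H Y)\Longrightarrow H^{a+b}(H',N\otimes Y)
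\]
therefore gives, for every $H$-module $N$,
\begin{equation}\label{eq:down}
\id_{H'}N\le \id_H N+c(H/H').
\end{equation}
In the other direction, let $K$ be a connected algebraic group with Borel subgroup $B=T\ltimes U$. Kempf's vanishing theorem gives $H^i(K,N)\cong H^i(B,N)\cong H^i(U,N)^T$ for every $K$-module $N$ (cf.\ \cite[II.4.7]{J}). Hence
\begin{equation}\label{eq:up}
\id_K N\le \id_U N.
\end{equation}

\subsection{Homology}
Fix a nontrivial connected unipotent algebraic group $U$. Let $D_s=\Dist(U_s)$ and $D=\Dist(U)=\bigcup_s D_s$, with augmentation ideals $D_s^+$ and $D^+$. For a $U$-module $N$ set
\[
H_a(U,N)=\Tor_a^D(k,N).
\]
This is the homology of the bar complex $C_\bullet(N)$, in which $C_a(N)=D^{\otimes a}\otimes N$. That complex is the union of the bar complexes of the algebras $D_s$, so $H_a(U,N)=\varinjlim_s H_a(U_s,N)$. The group $H_0(U,N)=N/D^+N$ is the space $N_U$ of coinvariants.

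If $Y$ is a finite-dimensional $U$-module, then $H_a(U_r,Y)$ is dual to $H^a(U_r,Y^*)$ and is thereby a $U$-module. For $t\ge r$, restriction from $U_t$ to $U_r$ takes values in the $U_t$-invariants \cite[I.6.6--6.7]{J}. Dually, the map $H_a(U_r,Y)\to H_a(U_t,Y)$ factors through the $U_t$-coinvariants. Recall also that $E_{U_t}=E_U$ for $t\gg0$ whenever $E$ is finite-dimensional \cite[I.9.8]{J}.

\begin{lemma}\label{lem:mock}
If $N$ is injective over $U_s$ for every $s$, then $H_a(U,N)=0$ for all $a\ge0$.
\end{lemma}

\begin{proof}
The algebra $D_s$ is finite-dimensional, local and self-injective, so $N$ is free over it. This settles the case $a>0$. Suppose that $v\in N$ does not lie in $D^+N$. For each $s$, some coordinate of $v$ in a $D_s$-basis of $N$ is then a unit. Thus $\dim Dv\ge\dim D_s=p^{s\dim U}$ for every $s$, which is impossible because $Dv$ is finite-dimensional.
\end{proof}

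The next lemma uses the Frobenius morphism to promote a condition on one element to vanishing in every degree.

\begin{lemma}\label{lem:algebra}
Let $A$ be a commutative $U$-algebra with $1\in D^+A$, and let $N$ be a $U$-equivariant $A$-module. Then $H_a(U,N)=0$ for all $a\ge0$.
\end{lemma}

\begin{proof}
Choose a finite-dimensional submodule $W\subseteq A$ with $1\in D^+W$. For $s\ge1$, let $W^{(s)}$ be its Frobenius twist, on which $U_s$ acts trivially. Raising to the power $p^s$ defines a $U$-homomorphism $W^{(s)}\to A$. The invariant vector $1\in W^{(s)}$ maps to zero in $(W^{(s)})_U\cong(W_U)^{(s)}$.

Any class in $H_a(U,N)$ comes from some $z\in E=H_a(U_r,Y)$, where $Y\subseteq N$ is a finite-dimensional submodule and $r\ge 1$. Choose $s\ge r$ with $E_{U_s}=E_U$. The inclusion of $Y$ factors as
\[
Y\xrightarrow{\ y\mapsto 1\otimes y\ }W^{(s)}\otimes Y\longrightarrow N.
\]
The first map sends $z$ to $1\otimes z$ in $H_a(U_r,W^{(s)}\otimes Y)\cong W^{(s)}\otimes E$. Taking coinvariants first under $U_s$ and then under $U$ gives
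\[
(W^{(s)}\otimes E)_U\cong (W^{(s)})_U\otimes E_U,
\]
and $1\otimes z$ vanishes in this space. It therefore vanishes in the $U_t$-coinvariants for $t\gg0$, and hence in $H_a(U_t,W^{(s)}\otimes Y)$. So the image of $z$ in $H_a(U,N)$ is zero.
\end{proof}

\subsection{A localization theorem}\label{S:loc}
Let $N^\bullet$ be a cochain complex of $U$-modules in nonnegative degrees. Write $\bC(N^\bullet)$ for the total complex of $C_\bullet(N^\bullet)$, formed with direct sums:
\[
\bC(N^\bullet)^m=\bigoplus_{b-a=m}D^{\otimes a}\otimes N^b.
\]
The functor $\bC$ is exact and commutes with direct limits. The filtration by the subcomplexes with $a\le a_0$ is exhaustive and bounded below, so there is a convergent spectral sequence
\begin{equation}\label{eq:ss}
E^2_{a,b}=H_a(U,H^b(N^\bullet))\Longrightarrow H^{b-a}(\bC(N^\bullet)).
\end{equation}
Its differentials are maps $E^r_{a,b}\to E^r_{a-r,\,b-r+1}$.

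We consider two kinds of $U$-schemes $X$. In each case we assign a complex of $U$-modules $\bR(\cF)$ to every $U$-equivariant quasi-coherent sheaf $\cF$ on $X$.
\begin{itemize}
\item[(i)] $X$ is affine of finite type, and $\bR(\cF)=\Gamma(X,\cF)$, placed in degree zero.
\item[(ii)] $U$ and $H$ are subgroups of $G$, and $U$ acts on $X=G/H$ by left translation. With $\pi:G\to X$ the quotient map, $\bR(\cF)$ is the Hochschild complex $C^\bullet(H,\Gamma(G,\pi^*\cF))$.
\end{itemize}
The complex in (ii) is the \v{C}ech complex of the faithfully flat affine cover $\pi$. Thus in both cases $\bR$ is exact, commutes with direct limits, and computes $H^*(X,\cF)$. In both cases $X$ embeds equivariantly as a locally closed subscheme of the projective space of a finite-dimensional $U$-module. In (ii) this is Chevalley's theorem that $H$ is the stabilizer of a line.

\begin{prop}\label{prop:loc}
Let $X$ be as in \textup{(i)} or \textup{(ii)}, and suppose that $U(k)$ fixes no point of $X(k)$. Then $\bC(\bR(\cF))$ is exact for every $U$-equivariant quasi-coherent sheaf $\cF$ on $X$.
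\end{prop}

\begin{proof}
Call $\cF$ \emph{null} if $\bC(\bR(\cF))$ is exact. Direct limits of null sheaves are null. If two terms of a short exact sequence are null, so is the third.

Suppose the proposition is false. Choose a $U$-stable closed subscheme $Z\subseteq X$ that is minimal among those carrying an equivariant $\mathcal{O}_Z$-module $\cF$ which is not null. The reduced irreducible components of $Z$ are $U$-stable, and some product of their ideals is zero. Filtering $\cF$ by the partial products shows that $Z$ must be integral.

Embed $X$ in projective space as above, and let $\overline{Z}$ be the closure of $Z$. In the homogeneous coordinate ring of $\overline{Z}$, the elements of positive degree that vanish on $\overline{Z}\setminus Z$ form a nonzero graded $U$-module. Since $U$ is unipotent, this module contains a nonzero homogeneous invariant. The locus where that invariant does not vanish is a nonempty $U$-stable affine open subset $Z_0\subseteq Z$.

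The action of $U$ on the domain $A=k[Z_0]$ is nontrivial because there are no fixed points. Using unipotence again, choose $f\in A\setminus A^U$ whose image in $A/A^U$ is invariant. Then $h=\delta f$ is a nonzero element of $A^U$ for some $\delta\in D^+$, and $\delta(f/h)=1$. After replacing $Z_0$ by the open set where $h\neq0$, we have $1\in D^+k[Z_0]$.

Let $j:Z_0\to Z$ be the inclusion, which is an affine morphism. The sheaf $j_*j^*\cF$ has no higher cohomology, and its global sections form an equivariant $k[Z_0]$-module. It is null by Lemma~\ref{lem:algebra} and \eqref{eq:ss}. The kernel and cokernel of $\cF\to j_*j^*\cF$ are unions of subsheaves killed by powers of the ideal of $Z\setminus Z_0$, so they are null by the minimality of $Z$. Hence $\cF$ is null, a contradiction.
\end{proof}

\subsection{}
Assume now that $U\le G$. Let $U$ act on $k[G]$ by left translation, and let $G$ act by right translation. Then
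\[
I_\bullet=C_\bullet(k[G]):\qquad \cdots\longrightarrow D^{\otimes2}\otimes k[G]\longrightarrow D\otimes k[G]\longrightarrow k[G]\longrightarrow0
\]
is a complex of injective $G$-modules. It is exact by Lemma~\ref{lem:mock}, since $k[G]$ is injective over each $U_s$. For $n\ge1$ put $Z_n=\ker(I_n\to I_{n-1})$. This gives a finite injective resolution
\begin{equation}\label{eq:res}
0\to Z_n\to I_n\to I_{n-1}\to\cdots\to I_0\to0.
\end{equation}

\begin{prop}\label{prop:formula}
Let $H\le G$, let $Y$ be an $H$-module, and let $j>c(G/H)$. Then
\[
H^j(H,Z_n\otimes Y)\cong H^{j-n}\bigl(\bC(C^\bullet(H,k[G]\otimes Y))\bigr).
\]
In particular, $H^j(G,Z_n\otimes N)\cong H_{n-j}(U,N)$ for every $G$-module $N$ and all $j\ge1$.
\end{prop}

\begin{proof}
The complex on the right is the total complex of $C^\bullet(H,I_\bullet\otimes Y)$. By \eqref{eq:res}, the subcomplex coming from $I_0,\dots,I_n$ has cohomology $H^{m+n}(H,Z_n\otimes Y)$ in degree $m$. The groups $H^b(H,k[G]\otimes Y)=R^b\ind_H^GY$ vanish for $b>c(G/H)$. So the quotient complex, which comes from the $I_a$ with $a>n$, has no cohomology in degrees above $c(G/H)-n-1$. The long exact sequence now gives the first assertion.

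For $H=G$, the complex $C^\bullet(G,k[G]\otimes N)$ has cohomology $\ind_G^GN=N$, concentrated in degree zero. The second assertion follows from \eqref{eq:ss}.
\end{proof}

We can now prove the main result. Define
\[
M_U=\bigoplus_{n\ge1}Z_n.
\]
This is a $G$-module of countable dimension.

\begin{theorem}\label{thm:main}
Let $G$ be an affine group scheme of finite type over $k$. Let $U$ be a nontrivial connected unipotent algebraic subgroup of $G$, and let $H$ be any subgroup of $G$.
\begin{itemize}
\item[(a)] If $H$ contains no $G(k)$-conjugate of $U$, then $\id_HM_U\le c(G/H)$. In particular, $M_U$ is then injective over $H$ whenever $G/H$ is affine.
\item[(b)] If $H$ contains a conjugate of $U$, then $\id_HM_U=\infty$. In particular, $\id_GM_U=\infty$.
\item[(c)] The $G$-module $M_U\otimes N$ is injective for every mock injective $G$-module $N$. In particular, $M_U\otimes M_U$ is injective.
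\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $U$ is reduced, $U(k)$ fixes the point $gH$ if and only if $g^{-1}Ug\le H$. So there are no fixed points on $G/H$. For an $H$-module $Y$, the complex $C^\bullet(H,k[G]\otimes Y)$ is $\bR(\cF)$, where $\cF$ is the homogeneous sheaf associated to $Y$. Propositions~\ref{prop:loc} and~\ref{prop:formula} give $H^j(H,Z_n\otimes Y)=0$ for all $n$ and all $j>c(G/H)$.

(b) Conjugate subgroups give the same injective dimension, so we may assume $U\le H$. By \eqref{eq:down}, it is enough to prove that $H^n(U,Z_n)\ne0$ for every $n$.

Let $I'_\bullet$ and $Z'_n$ be the objects obtained by carrying out our construction with $U$ in place of $G$. Restriction of functions is a map $I_\bullet\to I'_\bullet$ of exact complexes of $U$-modules. It is therefore compatible with the iterated connecting homomorphisms
\[
\partial:(I_0)^U\to H^n(U,Z_n),\qquad \partial':(I'_0)^U\to H^n(U,Z'_n).
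\]
The $I'_a$ are injective $U$-modules, and $(I'_\bullet)^U=C_\bullet(k)$. Hence $\partial'$ induces an isomorphism $k=H_0(U,k)\cong H^n(U,Z'_n)$. Thus $\partial'(1)\ne0$, and so $\partial(1)\neq0$.

(c) Let $X$ be a finite-dimensional $G$-module. Then $N\otimes X$ is injective over every $G_s$, and hence over every $U_s$. Proposition~\ref{prop:formula} and Lemma~\ref{lem:mock} give
\[
H^1(G,Z_n\otimes N\otimes X)\cong H_{n-1}(U,N\otimes X)=0
\]
for all $n$. Therefore $M_U\otimes N$ is injective. Finally, $M_U$ is itself mock injective, by (a) with $H=G_r$.
\end{proof}

\begin{remark}
The construction commutes with extension of the ground field. So the theorem also applies to subgroups defined over extension fields, which are indispensable in \cite{BCR, BIKP}. Note too that $H^n(G,Z_n)\cong k$. Hence every $n\ge1$ occurs as the injective dimension of a mock injective module.
\end{remark}

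\subsection{Support theories}
Part (c) of the theorem applies to any notion of support, whatever space it takes values in.

\begin{cor}\label{cor:support}
Suppose that $G$ contains a subgroup isomorphic to $\mathbb{G}_a$. Let $N\mapsto\sigma(N)$ assign a set to every $G$-module in such a way that $\sigma(N)=\emptyset$ for injective $N$, and $\sigma(N\otimes N')=\sigma(N)\cap\sigma(N')$ for all $N,N'$. Then there is a $G$-module $M$ of infinite injective dimension with $\sigma(M)=\emptyset$.
\end{cor}

\begin{proof}
Take $M=M_U$ with $U\cong\mathbb{G}_a$. Then $\sigma(M)=\sigma(M\otimes M)=\emptyset$.
\end{proof}

Thus the detection theorem and the tensor product formula of \cite{BIKP} cannot both be extended to any connected algebraic group other than a torus.

\subsection{Families of subgroups}
Restriction to a subgroup need not preserve injectivity, but by \eqref{eq:down} it preserves finite injective dimension. For this property the detection problem has the following solution.

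\begin{cor}\label{cor:families}
Let $K\le G$ be a connected algebraic group that is not a torus, and let $U$ be a maximal connected unipotent subgroup of $K$. For a family $\mathcal{H}$ of subgroups of $G$, the following are equivalent.
\begin{itemize}
\item[(a)] Every $G$-module of finite injective dimension over each $H\in\mathcal{H}$ has finite injective dimension over $K$.
\item[(b)] Some $H\in\mathcal{H}$ contains a $G(k)$-conjugate of $U$.
\end{itemize}
\end{cor}

\begin{proof}
That (b) implies (a) follows from \eqref{eq:down} and \eqref{eq:up}. If (b) fails, then $M_U$ violates (a) by Theorem~\ref{thm:main}.
\end{proof}

For a connected algebraic group $G$, the case $K=G$ shows that commutative subgroups fail to detect finite injective dimension unless the maximal connected unipotent subgroups are themselves commutative. For semisimple groups the following consequence is worth stating separately.

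\begin{cor}\label{cor:semisimple}
Let $G$ be a nontrivial connected semisimple group, and let $U$ be a maximal unipotent subgroup. Then $M_U$ has infinite injective dimension, but it is injective over every proper subgroup $H$ for which $G/H$ is affine. This includes all finite subgroup schemes and all proper reductive subgroups.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $H=G$ whenever $G/H$ is affine and $U\le H$. Embed $G/H$ as a closed orbit in a finite-dimensional module, and let $v$ be the base point. Let $B=T\ltimes U$, and order the roots so that those of $U$ are positive. Since $v$ is fixed by $U$, its components in the weight spaces of $T$ have dominant weights. A strictly dominant cocharacter therefore contracts $v$ to its component $v_0$ of weight zero. This vector is fixed by $B$, and hence by $G$. The orbit is closed, so it contains $v_0$ and consists of that point alone. As $G$ is reduced, $H=G$.
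\end{proof}

\section{Mock Injective Modules With Good Filtrations}

\subsection{}
From now on $G$ is a connected reductive algebraic group with maximal torus $T$ and root system $\Phi$. Let $B\supseteq T$ be the Borel subgroup belonging to the negative roots. For a dominant weight $\lambda$, write $L(\lambda)$, $V(\lambda)$, $H^0(\lambda)$ and $I(\lambda)$ for the simple module, the Weyl module, the induced module, and the injective hull of $L(\lambda)$.

A \emph{good filtration} is an exhaustive ascending filtration whose sections are direct sums of induced modules. A module $N$ has one if and only if $H^1(G,N\otimes H^0(\lambda))=0$ for all $\lambda$, and then the higher cohomology groups vanish as well (see \cite[II.4.16]{J}, and \cite{F0} for modules of arbitrary size). Injective modules have good filtrations. Good filtrations are preserved by tensor products and by restriction to Levi subgroups and their derived groups \cite[II.4.21, II.4.24]{J}.

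The modules $Z_n$ have no good filtration, as the following lemma shows. One might therefore hope that a good filtration is what a mock injective module needs in order to be injective.

\begin{lemma}\label{lem:finite}
A $G$-module $N$ with a good filtration and finite injective dimension is injective.
\end{lemma}

\begin{proof}
Let $X$ be finite-dimensional. Let $\St_r$ be the $r$th Steinberg module, taken over a central cover of $G$ if necessary. For $r\gg0$, all weights of the $B$-module $X^*\otimes(p^r-1)\rho$ are dominant. Then $X^*\otimes\St_r$ has a good filtration, by the tensor identity and Kempf's theorem. It follows that $X$ embeds in the $G$-module $P=X\otimes\St_r^*\otimes\St_r$, which has a Weyl filtration.

Hence $\Ext^i_G(X,N)\cong\Ext^{i+1}_G(P/X,N)$ for all $i\ge1$. Repeating this step identifies $\Ext^1_G(X,N)$ with Ext-groups of arbitrarily high degree, so it is zero.
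\end{proof}

\subsection{Conditions on the socle}
The following result extends the theorem for simple socles in \cite[\S3.8]{HNS}. The first step of the proof is taken from there.

\begin{theorem}\label{thm:socle}
Let $N$ be a mock injective $G$-module with a good filtration. If only finitely many isomorphism classes of simple modules occur in the socle of $N$, then $N$ is injective.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of highest weights of the simple submodules of $N$. We may assume that $\Lambda$ is nonempty. Let $I$ be the injective hull of $N$ and put $N'=I/N$. Then $N'$ is mock injective and has a good filtration.

Let $\mu\notin\Lambda$ be dominant. For $r\gg0$, the modules $L(\lambda)$ with $\lambda\in\Lambda\cup\{\mu\}$ are simple and pairwise non-isomorphic over $G_r$. The $L(\mu)$-isotypic part of the $G_r$-socle of $I$ is then a $G$-submodule that meets the $G$-socle trivially, so it is zero. Since $I\to N'$ splits over $G_r$, the module $L(\mu)$ does not embed in $N'$.

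Now let $\lambda$ be minimal in $\Lambda$. No $L(\lambda')$ with $\lambda'\in\Lambda\setminus\{\lambda\}$ is a composition factor of $V(\lambda)$. Therefore
\[
\Hom_G(V(\lambda),I)=\Hom_G(L(\lambda),I)=\Hom_G(L(\lambda),N),
\]
and the map $\Hom_G(V(\lambda),N)\to\Hom_G(V(\lambda),I)$ is surjective. As $\Ext^1_G(V(\lambda),N)=0$, we obtain $\Hom_G(V(\lambda),N')=0$.

Thus the highest weights in the socle of $N'$ form a proper subset of $\Lambda$. By induction, the minimal injective resolution of $N$ terminates, and Lemma~\ref{lem:finite} applies.
\end{proof}

\subsection{Groups of semisimple rank one}
For these groups no hypothesis on the socle is needed.

\begin{theorem}\label{thm:rankone}
Suppose that $\Phi$ has type $A_1$. A $G$-module is injective if and only if it is mock injective and has a good filtration.
\end{theorem}

\begin{proof}
Injective modules have both properties. Conversely, suppose that $N$ has both, and let $X$ be a finite-dimensional $G$-module. Write $B=T\ltimes U$, let $\alpha$ be the positive root, and put $A=\ind_{U_rT}^Bk$. The weights of $A$ are $jp^r\alpha$ for $j\ge0$, each with multiplicity one. Since $B/U_rT$ is affine and $N$ is injective over $U_r$,
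\[
H^i(B,N\otimes X\otimes A)\cong H^i(U_r,N\otimes X)^T=0\qquad(i>0).
\]
Choose $r$ so large that all weights of $X\otimes(A/k)$ are dominant. For dominant $\lambda$ and $i>0$, one has $H^i(B,N\otimes\lambda)\cong H^i(G,N\otimes H^0(\lambda))=0$. Hence $H^i(B,N\otimes X\otimes(A/k))=0$ for $i>0$.

The long exact sequence now gives $H^2(G,N\otimes X)\cong H^2(B,N\otimes X)=0$. So $\id_GN\le1$, and $N$ is injective by Lemma~\ref{lem:finite}.
\end{proof}

\subsection{Groups of higher rank}
Roots $\alpha\neq\pm\beta$ are \emph{strongly orthogonal} if neither $\alpha+\beta$ nor $\alpha-\beta$ is a root. Such a pair exists in every nonempty root system other than $A_1$ and $A_2$. In types $B_2$ and $G_2$ one finds it by inspection, and in all other cases one can take two non-adjacent simple roots.

The next construction combines cohomology in the direction of $\alpha$ with homology in the direction of $\beta$.

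\begin{theorem}\label{thm:good}
Suppose that $\Phi$ is nonempty and not of type $A_1$ or $A_2$. Then there is a $G$-module $M$ of countable dimension with the following properties.
\begin{itemize}
\item[(a)] $M$ has a good filtration.
\item[(b)] $M$ is injective over every finite subgroup scheme of $G$. In particular, it is mock injective.
\item[(c)] $M$ has infinite injective dimension.
\item[(d)] $M\otimes M$ is injective.
\end{itemize}
\end{theorem}

\begin{proof}
Choose strongly orthogonal roots $\alpha$ and $\beta$. Let $K$ be generated by the root subgroups $U_{\alpha}$ and $U_{-\alpha}$, and let $U=U_\beta$. Then $K$ is the derived group of a Levi subgroup of semisimple rank one, and $U$ centralizes $K$. The quotient $K\backslash G$ is affine because $K$ is reductive. The group $U$ acts on it by $u\cdot Kg=Kug$, and there are no fixed points because $U\not\le K$.

For a $G$-module $N$, the Hochschild complex $C^\bullet(K,N)$ is a complex of $U$-modules. Put $\mathbf{D}(N)=\bC(C^\bullet(K,N))$. Then \eqref{eq:ss} becomes
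\begin{equation}\label{eq:ss2}
E^2_{a,b}=H_a(U,H^b(K,N))\Longrightarrow H^{b-a}(\mathbf{D}(N)).
\end{equation}

Let $J^\bullet=\mathbf{D}(k[G])$, where $K$ and $U$ act on $k[G]$ by left translation. Under right translation by $G$, each $J^m$ is a countable direct sum of copies of $k[G]$, and so is injective. We have $H^b(K,k[G])=0$ for $b>0$, and $H^0(K,k[G])=k[K\backslash G]$. By Proposition~\ref{prop:loc}, applied to the affine scheme $K\backslash G$, every term $E^2_{a,b}$ vanishes for $N=k[G]$. Hence $J^\bullet$ is exact. Define
\[
M=\ker(J^0\to J^1).
\]
Then $J^0\to J^1\to\cdots$ is an injective resolution of $M$. The natural isomorphism $(k[G]\otimes N)^G\cong N$ identifies $(J^\bullet\otimes N)^G$ with $\mathbf{D}(N)$. Therefore
\begin{equation}\label{eq:M}
H^j(G,M\otimes N)\cong H^j(\mathbf{D}(N))\qquad(j\ge1).
\end{equation}
Combining \eqref{eq:ss2} and \eqref{eq:M}, we see that
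\begin{equation}\label{eq:crit}
H^b(K,N)=0\ \text{ for all }b>0\quad\Longrightarrow\quad H^j(G,M\otimes N)=0\ \text{ for all }j>0.
\end{equation}

(a) The restriction of $H^0(\lambda)$ to $K$ has a good filtration. So \eqref{eq:crit} applies with $N=H^0(\lambda)$.

(b) Let $H\le G$ be finite, let $Y$ be an $H$-module, and put $N=\ind_H^GY$. Then $H^1(H,M\otimes Y)\cong H^1(G,M\otimes N)$. The module $N$ is an equivariant module over $k[G]^H$. Thus each $H^b(K,N)$ is a $U$-equivariant module over the algebra
\[
A=k[K\backslash G]^H.
\]
This algebra is finitely generated, and $K\backslash G\to\operatorname{Spec}A$ is finite and surjective. A fixed point of $U$ in $\operatorname{Spec}A$ would give a finite $U$-orbit in $K\backslash G$. Such an orbit is a fixed point, since $U$ is connected. So $U$ has no fixed point in $\operatorname{Spec}A$, and Proposition~\ref{prop:loc} shows that every term $E^2_{a,b}$ in \eqref{eq:ss2} is zero. By \eqref{eq:M}, $H^1(H,M\otimes Y)=0$.

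(c) There is a finite-dimensional $G$-module $X$ with $H^b(K,X)\ne0$ for some $b>0$. Otherwise $\ind_K^Gk$ would be injective over $G$, and hence over the Frobenius kernel $K_1$. But evaluation at the identity splits off a trivial $K$-summand of $\ind_K^Gk$, and $k$ is not injective over $K_1$.

The cohomology $H^*(K,X)$ is finite-dimensional \cite[II.4.7, II.4.10]{J}, so we may take $b$ to be maximal. Then $E^2_{0,b}=H^b(K,X)_U$ is nonzero, because $U$ is unipotent. No differential leaves this term. Differentials into it start at $E^r_{r,\,b+r-1}$ with $r\ge2$, and these groups vanish by the choice of $b$. Hence $H^b(G,M\otimes X)\neq0$, and $M$ is not injective. By (a) and Lemma~\ref{lem:finite}, its injective dimension is infinite.

(d) By (a) and (b), the restriction of $M$ to $K$ has a good filtration and is mock injective. It is therefore injective over $K$, by Theorem~\ref{thm:rankone}. So \eqref{eq:crit} applies to $N=M\otimes X$ for every finite-dimensional $G$-module $X$, and $M\otimes M$ is injective.
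\end{proof}

\begin{remark}
In contrast to $M_U$, this module is not a direct sum of modules of finite injective dimension. By Lemma~\ref{lem:finite}, any such summand would be injective. By Theorem~\ref{thm:socle}, infinitely many non-isomorphic simple modules occur in its socle.
\end{remark}

\subsection{}
Theorems~\ref{thm:rankone} and~\ref{thm:good} decide whether mock injectivity and a good filtration together imply injectivity, in every characteristic and for every root system but one. In type $A_2$ no unipotent subgroup centralizes a root $SL_2$, so the construction above is unavailable. The proof of Theorem~\ref{thm:rankone} breaks down as well, because the weights of $\ind_{U_rT}^Bk$ are no longer dominant.

\begin{quest}
Is every mock injective $SL_3$-module with a good filtration injective?
\end{quest}

\end{document}
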